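\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title{Tangent spaces of jets and the uniqueness of Hessian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A function $\varphi$ of $n$ variables with non degenerate Hessian matrix defines a metric
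$$g=\sum\frac{\partial^2\varphi}{\partial x_i\partial x_j}\,dx_i\,dx_j .$$
Such metrics occur in the theory of convex cones, in affine and toric geometry, and in statistics, where they are the Fisher metrics of exponential families, \cite{Sh}, \cite{AN}. The formula uses affine coordinates, that is a flat torsion free connection $\nabla$. A flat torsion free connection for which $g$ can be locally written in this way is called a \emph{Hessian structure}, or a dually flat structure, for $g$. Hessian structures come in pairs: the Legendre transform writes the same metric as a Hessian in the coordinates $\partial\varphi/\partial x_i$, and this gives the dual connection $\nabla^*$.

If only the metric is given there are two problems, the existence of a Hessian structure and its uniqueness up to duality. Existence was asked for in \cite{FMU} and \cite{AN}. Amari and Armstrong proved that a general metric is not Hessian for $n\geq 3$, and that every analytic Riemannian surface is locally Hessian, \cite{AA}. Bryant extended the latter to smooth surfaces, \cite{Br}. This paper is about uniqueness.

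Uniqueness cannot always hold. The Euclidean metric $\sum du_i^2$ is Hessian in the coordinates $x_i=x_i(u_i)$, for any functions $x_i$ with positive derivative. The positive results I know concern special metrics of homogeneous potentials $\varphi=F^2/2$, with $F$ a Minkowski norm. Brickell proved that, in dimension at least three, a symmetric norm with flat Hessian metric is Euclidean, \cite{Bk}. Xu and Matveev studied the isometries between Hessian metrics of norms with $SO(k)\times SO(l)$ symmetry, \cite{XM}. As far as I know the problem has been open for a general Hessian metric. Here is the answer.

\begin{theoremn}\label{th:1}
Let $\Omega\subset\R^n$ be a connected open set, with $n\geq 3$. The Hessian metric of a general potential $\varphi$ on $\Omega$ has exactly two Hessian structures, $\nabla$ and $\nabla^*$. The same holds on every connected open subset of $\Omega$.

More precisely there is a non zero polynomial $\Delta$ in the derivatives of order at most $n^2+n+2$, depending only on $n$, such that the conclusion holds whenever
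\begin{itemize}
\item $\Delta(\varphi)\neq 0$ on a dense subset of $\Omega$, and
\item at no point do all third derivatives of $\varphi$ vanish to infinite order.
\end{itemize}
These conditions hold on an open dense set of potentials in the Whitney $C^\infty$ topology. They also hold for any analytic potential such that $\Delta(\varphi)\neq 0$ at one point.
\end{theoremn}

The metric may have any signature, and no generality is required of the competing structure. The bound on $n$ is sharp, because an analytic Riemannian surface has locally infinitely many Hessian structures, see Remark \ref{re:surf}.

Homogeneous potentials are not general in the sense of Theorem \ref{th:1}, but they can be treated by the same proof. By a Minkowski norm I mean a positive, positively homogeneous function $F$ of degree one, smooth off the origin, with $\Hess(F^2/2)$ positive definite.

\begin{theoremn}\label{th:2}
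Let $N\geq 4$. There is an open dense set $\mathcal N$ of Minkowski norms on $\R^N$ with the following properties.
\begin{itemize}
\item[(i)] Let $F\in\mathcal N$ and let $F'$ be any Minkowski norm on $\R^N$. Any isometry from the Hessian metric of $F$ to that of $F'$ is either linear, or the Legendre map of $F$ followed by a linear map.
\item[(ii)] A connected Landsberg manifold with one tangent norm linearly isometric to a norm in $\mathcal N$ is a Berwald manifold.
\end{itemize}
\end{theoremn}

Whether every Landsberg metric is Berwald is the classical ``unicorn problem'' of Finsler geometry, \cite{Ba}. In \cite{XM} it is solved under the symmetry assumption recalled above. Item (ii) answers it for a general tangent norm in dimension at least four. I make no claim about special norms, or about dimensions two and three.

Let me explain the proof. A Hessian structure is encoded by a cubic form $C$, and the Gauss equation expresses the curvature of $g$ as a quadratic function of $C$. This equation does not suffice to recover $C$. For $n=3$, for instance, it imposes $6$ conditions on $10$ unknowns. So I consider the algebraic variety of all jets of Hessian metrics of a fixed high order. If two structures give the same general point of this variety, then every first order variation of the metric produced by the second is also produced by the first. A count of jets turns this inclusion into a proportionality between principal symbols, and the symbols determine $C$ up to a scalar. Only this scalar is left to the Gauss equation.

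The comparison of tangent spaces at two preimages of a general point is a known device. Through Terracini's Lemma, it is the way Chiantini and Ciliberto obtain uniqueness of secant spaces from the absence of weak defectivity, \cite{CC1}, \cite{CC2}. It is also the basis of Connelly's criterion for global rigidity of frameworks, \cite{Co}. Counting jets of Hessian metrics comes from \cite{AA}, where it is used to prove non existence.

Section \ref{sec:not} fixes the notation and computes the variation of the metric. Section \ref{sec:tan} passes from uniqueness to tangent spaces, and Section \ref{sec:num} from tangent spaces to symbols. The symbols are studied in Section \ref{sec:cub}. The last two sections prove the theorems.

\section{Notations and preliminaries}
\label{sec:not}

Manifolds, maps and connections are smooth. A metric is a non degenerate symmetric $2$-tensor, and $\nabla^g$ is its Levi-Civita connection. A potential is a function with non degenerate Hessian. Lower indices on maps and functions denote partial derivatives.

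To treat potentials and norms together I use the language of affine hypersurfaces, \cite{NS}. Fix $\kappa\in\{0,1\}$. For a map $f:M\to\R^{n+1}$ from an $n$-dimensional manifold put
$$\nu=(0,\ldots,0,1)\quad\text{if }\kappa=0,\qquad\qquad \nu=-f\quad\text{if }\kappa=1 .$$
In both cases $\nu_i=-\kappa f_i$.

\begin{definition}
The map $f$ is \emph{admissible} if $f_1,\ldots,f_n,\nu$ is everywhere a basis of $\R^{n+1}$, and the tensor $g$ defined by
\begin{equation}\label{eq:str}
f_{ij}=\sum_k\Gamma_{ij}^kf_k+g_{ij}\nu
\end{equation}
is non degenerate. The $\Gamma^k_{ij}$ define a torsion free connection $\nabla$. I call $g$ and $\nabla$ the metric and the connection of $f$.
\end{definition}

Let $\kappa=0$. The graph $f(x)=(x,\varphi(x))$ of a potential is admissible, with $\Gamma^k_{ij}=0$ and $g=\Hess\varphi$. Hence any Hessian structure is locally the connection of an admissible map.

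Let $\kappa=1$. Let $F$ be a Minkowski norm on $\R^{n+1}$, put $E=F^2/2$, and let $f$ be the inclusion of $\Sigma=\{F=1\}$. Then $dE(f)=1$ and $dE(f_i)=0$. Differentiating the last equality gives $\Hess E(f_i,f_j)=-dE(f_{ij})=g_{ij}$. So $f$ is admissible, and $g$ is the restriction to $\Sigma$ of the Hessian metric of $F$.

For any admissible $f$, the symmetry of $f_{ijk}$ says that $\nabla g$ is totally symmetric and that the curvature of $\nabla$ is
$$R(X,Y)Z=\kappa\,\big(g(Y,Z)X-g(X,Z)Y\big).$$
Define the \emph{cubic form} $C$ of $f$, and the self adjoint operators $K_X$, by
$$C=-\tfrac12\nabla g,\qquad g(K_XY,Z)=C(X,Y,Z).$$
The connection $\nabla-K$ is torsion free and preserves $g$. Therefore $\nabla=\nabla^g+K$. The dual connection is $\nabla^*=\nabla^g-K$. One has
\begin{equation}\label{eq:curv}
R(X,Y)=R^g(X,Y)+[K_X,K_Y]+(\nabla^g_XK)_Y-(\nabla^g_YK)_X .
\end{equation}
The first two terms on the right are skew adjoint and the others are self adjoint. This yields the Gauss equation
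\begin{equation}\label{eq:gauss}
R^g(X,Y)Z+[K_X,K_Y]Z=\kappa\,\big(g(Y,Z)X-g(X,Z)Y\big).
\end{equation}

I write $C(X)$ for the symmetric $2$-tensor $C(X,\cdot,\cdot)$, and $\Lie_v$ for the Lie derivative along a vector field $v$.

\begin{lemma}\label{le:var}
Consider a one parameter deformation of an admissible map $f$, and write its derivative as $\dot f=f_*v+h\nu$, with $v$ a vector field and $h$ a function. Then the derivative of the metric is
$$\dot g=\Lie_{v+\frac12\grad h}\,g-C(\grad h).$$
\end{lemma}

\begin{proof}
The tensor $\dot g$ depends linearly on $\dot f$. The construction of $g$ commutes with changes of coordinates, so $f_*v$ contributes $\Lie_vg$. Assume then that $\dot f=h\nu$, so that $\dot\nu=-\kappa h\nu$. Modulo $f_1,\ldots,f_n$ one has
$$\dot f_k\equiv h_k\nu,\qquad \dot f_{ij}\equiv (h_{ij}-\kappa hg_{ij})\nu .$$
The $\nu$-component of the derivative of (\ref{eq:str}) is therefore
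$$h_{ij}-\kappa hg_{ij}=\sum_k\Gamma^k_{ij}h_k+\dot g_{ij}-\kappa hg_{ij}.$$
That is
$$\dot g=\nabla dh=\nabla^gdh-C(\grad h)=\tfrac12\Lie_{\grad h}\,g-C(\grad h).\qedhere$$
\end{proof}

Thus, once the vector field is renamed, the variations of $g$ form the image of a \emph{first order} operator whose principal symbol involves $C$.

\section{From uniqueness to tangent spaces}
\label{sec:tan}

From now on
$$m=n(n+1).$$
In Sections \ref{sec:tan}, \ref{sec:num} and \ref{sec:cub} I work with germs and jets at $0\in\R^n$, for a fixed value of $\kappa$.

Let $\cU$ be the set of $(m+2)$-jets of admissible germs. It is a non empty Zariski open subset of a real vector space. Let $\cG$ be the vector space of $m$-jets of symmetric $2$-tensors. By Cramer's rule, equation (\ref{eq:str}) defines a morphism
$$\Phi:\cU\to\cG,\qquad j^{m+2}f\mapsto j^mg .$$
The same formulas define a morphism $\Phi_\CC:\cU_\CC\to\cG_\CC$ on complex jets. Let $Y\subset\cG_\CC$ be the Zariski closure of its image. It is an irreducible variety.

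\begin{definition}
A jet $p\in\cU_\CC$ is \emph{regular} if $\Phi_\CC(p)$ is a smooth point of $Y$, and the differential of $\Phi_\CC$ at $p$ maps onto the tangent space to $Y$.
\end{definition}

By generic smoothness, regular jets form a non empty Zariski open subset of $\cU_\CC$.

For an admissible germ $f$ let $T_f\subset\cG$ be the image of $d\Phi$ at $j^{m+2}f$. Any germ with values in $\R^{n+1}$ can be written as $f_*v+h\nu$. Then Lemma \ref{le:var} gives
\begin{equation}\label{eq:T}
T_f=\big\{\,j^m\big(\Lie_vg+C(\grad h)\big)\,\big\},
\end{equation}
where $v$ and $h$ run through all germs of vector fields and of functions.

\begin{proposition}\label{pro:incl}
Let $f$ and $f'$ be admissible germs whose metrics have the same $m$-jet. If $j^{m+2}f$ is regular, then $T_{f'}\subset T_f$.
\end{proposition}

\begin{proof}
Let $y\in Y$ be the common $m$-jet. The map $\Phi_\CC$ takes values in $Y$. Hence at every preimage of $y$ its differential takes values in the tangent space $T_yY$. In particular $T_{f'}\otimes\CC\subset T_yY$. By regularity $T_yY=T_f\otimes\CC$.
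\end{proof}

\section{Numerical conditions on symbols}
\label{sec:num}

The next lemma measures the image of a differential operator by the rank of its symbol.

\begin{lemma}\label{le:count}
Let $P$ be a germ of a linear first order differential operator, from $\R^a$-valued to $\R^b$-valued functions on $\R^n$. Let $\sigma(\xi)$ be its principal symbol at $0$, and assume that $\sigma(\xi)$ has rank $\rho$ for some complex covector $\xi$. Let $J$ be the space of $m$-jets of the germs $Pw$. Then
$$\rho\binom{n+m}{n}\leq\dim J\leq a\binom{n+m+1}{n}.$$
\end{lemma}

\begin{proof}
The $m$-jet of $Pw$ depends only on the $(m+1)$-jet of $w$. This gives the upper bound.

Let $S_j$ be the space of homogeneous polynomials of degree $j$ in $n$ variables, and filter $J$ by the order of vanishing at $0$. If $w\in S_{j+1}^a$, then $Pw$ is equal to $\sigma(\partial)w\in S_j^b$ up to terms of order at least $j+1$. So, for $0\leq j\leq m$, the $j$-th graded piece of $J$ contains the image of
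$$\sigma(\partial):S_{j+1}^a\to S_j^b .$$
The transpose of this map is the multiplication $S_j^b\to S^a_{j+1}$ by the matrix of linear forms $\sigma(\xi)^t$. By hypothesis this matrix has $\rho$ columns that are independent over the field $\R(\xi)$. The multiplication is injective on the corresponding summand $S_j^\rho$. Therefore the $j$-th graded piece has dimension at least $\rho\dim S_j$, and the sum over $j$ gives the lower bound.
\end{proof}

\begin{definition}
Let $V$ be a complex vector space of dimension $n$, with a non degenerate symmetric bilinear form $g$. For a symmetric trilinear form $C$ and a vector $X\neq 0$, let $s_C(X)$ be the restriction of $C(X)$ to the hyperplane $X^\perp$.
\end{definition}

Let $H$ be the vector bundle on $\PP(V)$ with fibers $X^\perp$. Then $s_C$ is a section of $S^2H^*\otimes\mathcal O(1)$, a bundle of rank $n(n-1)/2$. For a germ $f$, I apply this to the complexified tangent space at $0$.

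\begin{proposition}\label{pro:dep}
Under the hypotheses of Proposition \ref{pro:incl}, let $C$ and $C'$ be the cubic forms of $f$ and $f'$. Then, at the origin, $s_C(X)$ and $s_{C'}(X)$ are linearly dependent for every complex vector $X\neq 0$.
\end{proposition}

\begin{proof}
By (\ref{eq:T}) and the upper bound in Lemma \ref{le:count},
\begin{equation}\label{eq:up}
\dim T_f\leq (n+1)\binom{n+m+1}{n}.
\end{equation}
Consider the operator
$$P(v,h,h')=\Lie_vg+C(\grad h)+C'(\grad' h'),$$
where $\grad'$ is taken in the metric of $f'$. By (\ref{eq:T}) and Proposition \ref{pro:incl}, the $m$-jet of $P(v,h,h')$ always belongs to $T_f$.

The two metrics agree at $0$. Hence the principal symbol of $P$ at the covector $\xi=g(X,\cdot)$ is
$$(v,h,h')\mapsto \xi\otimes g(v,\cdot)+g(v,\cdot)\otimes\xi+h\,C(X)+h'\,C'(X).$$
Its restriction to $h=h'=0$ is injective, with image the space of symmetric forms that vanish on $\ker\xi=X^\perp$. Assume that $s_C(X)$ and $s_{C'}(X)$ are independent for some $X$. Then the symbol has rank $n+2$, and Lemma \ref{le:count} yields
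$$\dim T_f\geq (n+2)\binom{n+m}{n}.$$
Together with (\ref{eq:up}) this gives $(n+2)(m+1)\leq(n+1)(n+m+1)$, that is $m+1\leq n(n+1)$. This contradicts the choice of $m$.
\end{proof}

\section{Symbols of cubic forms}
\label{sec:cub}

In this section $n\geq 3$.

\begin{definition}
A symmetric trilinear form $C$ on $(V,g)$ is \emph{non special} if the zero locus of $s_C$ has codimension at least two in $\PP(V)$, and the operators $K_X$ do not all commute.
\end{definition}

Since $\PP(V)$ is projective, this is a Zariski open condition on the pair $(g,C)$.

\begin{lemma}\label{le:exist}
For any $g$, a general $C$ is non special.
\end{lemma}

\begin{proof}
Let $Q\subset\PP(V)$ be the quadric $g(X,X)=0$. It is irreducible, because $n\geq 3$. If $[X]\notin Q$ then $V=\CC X\oplus X^\perp$, and the linear map $C\mapsto s_C(X)$ is onto $S^2(X^\perp)^*$. So a zero at $[X]$ imposes $n(n-1)/2$ conditions on $C$. As $n(n-1)/2>n-1$, for a general $C$ the section $s_C$ has no zeros off $Q$.

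If $[X]\in Q$ then $X\in X^\perp$, and $s_C(X)=0$ forces $C(X,X,X)=0$. A general cubic hypersurface does not contain $Q$. This proves the first condition.

The second is open. It holds for the form with cubic polynomial $x_1^2x_2$ in orthonormal coordinates.
\end{proof}

\begin{lemma}\label{le:prop}
Let $C$ be non special, and let $C'$ be a symmetric trilinear form. Assume that $s_C(X)$ and $s_{C'}(X)$ are dependent for every $X\neq 0$. Then $C'=cC$ for some $c\in\CC$.
\end{lemma}

\begin{proof}
Off the zeros of $s_C$ one can write $s_{C'}=c\,s_C$, with $c$ a regular function. The zero locus has codimension at least two, so $c$ extends to $\PP(V)$ and is constant.

Let $A=C'-cC$, so that $s_A=0$. This means that $A(X,Z,Z)=0$ whenever $g(X,Z)=0$. For any skew adjoint operator $B$ I can take $X=BZ$, and get $A(BZ,Z,Z)=0$. Hence the cubic polynomial $A(Z,Z,Z)$ is invariant under $SO(V,g)$. The invariants of this group are the polynomials in $g(Z,Z)$, and the only one of degree three is zero. Therefore $A=0$.
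\end{proof}

\begin{definition}
A jet in $\cU$ is \emph{good} if it is regular and its cubic form at $0$ is non special.
\end{definition}

\begin{lemma}\label{le:good}
Good jets form a non empty Zariski open subset of $\cU$. This subset is invariant under changes of coordinates in the source. It is invariant under translations of $\R^{n+1}$ if $\kappa=0$, and under $GL_{n+1}(\R)$ if $\kappa=1$.
\end{lemma}

\begin{proof}
Let $q$ be a homogeneous cubic polynomial. For $\kappa=0$ the graph of $|x|^2/2+q$ has $g(0)=\mathrm{Id}$ and $C(0)=-\frac12\partial^3q$. For $\kappa=1$ let $f=(x,w)$, with $w=1-|x|^2/2-q$. Equation (\ref{eq:str}) gives
$$\Gamma^k_{ij}=g_{ij}x_k,\qquad g_{ij}=\frac{-w_{ij}}{w-\sum_k x_kw_k}=\delta_{ij}+q_{ij}+O(|x|^2),$$
and again $C(0)=-\frac12\partial^3q$. So every cubic form occurs, and by Lemma \ref{le:exist} being non special is a non empty open condition on $\cU_\CC$. The same is true of regularity. To conclude note that $\cU_\CC$ is irreducible and $\cU$ is Zariski dense in it.

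Changes of coordinates act on $\cU_\CC$ and $\cG_\CC$ by algebraic automorphisms, and $\Phi_\CC$ is equivariant. The transformations of $\R^{n+1}$ in the statement leave $g$ and $C$ unchanged. This proves the invariance.
\end{proof}

I can now prove uniqueness at one point.

\begin{theorem}\label{th:point}
Let $n\geq 3$, and let $f$ be an admissible germ with good $(m+2)$-jet. Let $f'$ be any admissible germ whose metric has the same $m$-jet as that of $f$. Then $C'(0)=\pm C(0)$.
\end{theorem}

\begin{proof}
By Proposition \ref{pro:dep} and Lemma \ref{le:prop}, $C'(0)=c\,C(0)$ for a scalar $c$. The two metrics have the same $2$-jet, hence the same curvature at $0$. The Gauss equation (\ref{eq:gauss}), written for $f$ and for $f'$, gives at the origin
$$(c^2-1)[K_X,K_Y]=0\qquad\text{for all }X,Y.$$
Some commutator is non zero, so $c^2=1$.
\end{proof}

\section{Proof of Theorem \ref{th:1}}
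\label{sec:th1}

First I pass from a point to a manifold. By Lemma \ref{le:good} it makes sense to say that an admissible map is good at a point of $M$.

\begin{proposition}\label{pro:glob}
Let $M$ be connected of dimension $n\geq 3$, and let $f:M\to\R^{n+1}$ be admissible, with metric $g$ and connection $\nabla$. Assume that
\begin{itemize}
\item[(a)] $f$ is good on a dense subset of $M$,
\item[(b)] its cubic form $C$ does not vanish to infinite order at any point.
\end{itemize}
Let $\nabla'$ be a connection on $M$ that is locally the connection of an admissible map with metric $g$, for the same $\kappa$. Then $\nabla'=\nabla$ or $\nabla'=\nabla^*$.
\end{proposition}

\begin{proof}
Let $C'=-\frac12\nabla'g$. By Theorem \ref{th:point} the tensor $(C'-C)\otimes(C'+C)$ vanishes on a dense set, hence everywhere. Let $M_+$ and $M_-$ be the sets where $C'-C$ and $C'+C$, respectively, vanish to infinite order. Both are closed. Formal power series form an integral domain, so $M=M_+\cup M_-$. By (b) the two sets are disjoint. Since $M$ is connected one of them is the whole of $M$, that is $C'=C$ or $C'=-C$.
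\end{proof}

To see that (a) and (b) hold in general I use Thom's jet transversality theorem in the following standard form, \cite{GG}, \cite{GM}. Let $B$ be a closed Whitney stratified subset of a jet space $J^k(M,\R)$. The functions whose $k$-jet extension is transverse to all strata form an open dense set in the Whitney $C^\infty$ topology. Recall that closed semialgebraic sets admit finite Whitney stratifications. For a transverse function, the preimage of $B$ is nowhere dense if $B$ has positive codimension, and it is empty if the codimension exceeds $\dim M$.

\begin{proof}[Proof of Theorem \ref{th:1}]
Let $\kappa=0$. The first $n$ components of an admissible germ are local coordinates. So, up to a translation and a change of coordinates, any admissible germ is a graph. By Lemma \ref{le:good}, the $(m+2)$-jets of functions whose graph is not good form a proper real algebraic subset, independent of the base point. Let $\Delta$ be the sum of the squares of its equations.

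For a graph one has $C=-\frac12\partial^3\varphi$. Then the two conditions in the theorem are exactly (a) and (b), and they pass to open subsets. Any Hessian structure for $g$ is locally the connection of a graph. By Proposition \ref{pro:glob} it is $\nabla$ or $\nabla^*$. These are distinct, because $C\neq 0$.

The set $\{\Delta=0\}$ has positive codimension in the jet space. The set $\{\partial^3\varphi=0\}$ has codimension $\binom{n+2}{3}>n$. By transversality (a) and (b) hold on an open dense set of potentials.

Finally let $\varphi$ be analytic, with $\Delta(\varphi)\neq 0$ at one point. Then $\Delta(\varphi)$ and $C$ are analytic and not identically zero. Since $\Omega$ is connected, (a) and (b) follow.
\end{proof}

\begin{remark}\label{re:surf}
For $n=2$ the bundle $S^2H^*$ has rank one, and Proposition \ref{pro:dep} is empty. Uniqueness does fail, as the existence proof of \cite{AA} shows. Here is a short version of it.

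Let $g$ be an analytic Riemannian metric with Gauss curvature $k$. Take geodesic coordinates and the orthonormal frame $e_1=\partial_1$, $e_2=b\,\partial_2$. By (\ref{eq:curv}), a cubic form $C$ defines a flat connection $\nabla^g+K$, hence a Hessian structure, if and only if
$$C_{111}C_{122}+C_{112}C_{222}-C_{112}^2-C_{122}^2=-k,\qquad (\nabla^g_{e_1}C)_{2ij}=(\nabla^g_{e_2}C)_{1ij}.$$
Here indices denote components in the frame. Where $C_{122}\neq 0$ the first equation determines $C_{111}$. The other three form a Cauchy--Kovalevskaya system for $C_{112}$, $C_{122}$ and $C_{222}$. So the germs of Hessian structures for $g$ depend on three arbitrary analytic functions of one variable.
\end{remark}

Theorem \ref{th:1} applies to statistical models on a finite set. Weights $p_1,\ldots,p_s>0$ and vectors $t_1,\ldots,t_s\in\R^n$ that span $\R^n$ affinely define an exponential family. Its Fisher metric is the Hessian metric of
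$$\varphi(\theta)=\log\sum_i p_ie^{\theta\cdot t_i},$$
and $\nabla$, $\nabla^*$ are the exponential and the mixture connection, \cite{AN}.

\begin{corollary}
Let $n\geq 3$ and $s\geq\binom{n+m+2}{n}$. For $(p,t)$ outside a proper algebraic subset, the exponential and the mixture connection are the only dually flat connections of the Fisher metric.
\end{corollary}

\begin{proof}
No non zero polynomial of degree at most $m+2$ vanishes at $s$ general points. So, for general $t$, the linear map that sends $p\in\R^s$ to the $(m+2)$-jet of $\sum p_ie^{\theta\cdot t_i}$ at $0$ is onto. Hence the jets of $\varphi$ fill an open set, and one of them is good. Goodness is a Zariski open condition on the derivatives of positive order, and these are rational functions of $(p,t)$. Since $\varphi$ is analytic, Theorem \ref{th:1} applies.
\end{proof}

\section{Proof of Theorem \ref{th:2}}
\label{sec:th2}

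Let $N=n+1$ and $\kappa=1$. A Minkowski norm $F$ is determined by its restriction to the sphere $S^n$, and in this way norms form an open subset of $C^\infty(S^n)$. The hypersurface $\Sigma=\{F=1\}$ is parametrized by the radial graph $u\mapsto u/F(u)$.

Any admissible germ is a radial graph after a change of coordinates. By Lemma \ref{le:good}, the jets of positive functions whose radial graph is not good form a closed semialgebraic set, of positive codimension over each point of $S^n$. By the computation in the proof of that lemma, the admissible jets with $C=0$ have codimension $\binom{n+2}{3}>n$. Transversality gives an open dense set $\mathcal N$ of norms for which the inclusion $f:\Sigma\to\R^{N}$ satisfies (a) and (b) of Proposition \ref{pro:glob}.

I need two standard facts of centroaffine geometry, \cite{NS}. Let $\ell=d(F^2/2)$ be the Legendre map of $F$, with values in the dual space.

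\begin{lemma}\label{le:leg}
Two admissible maps on a connected manifold, with $\kappa=1$ and with the same metric and connection, differ by a linear map. Moreover $\ell_{|\Sigma}$ is admissible, with metric $g$ and connection $\nabla^*$.
\end{lemma}

\begin{proof}
By (\ref{eq:str}) the frames $(f_1,\ldots,f_n,f)$ of the two maps solve the same linear first order system. So the linear map that carries one frame to the other is constant.

Along $\Sigma$ one has
$$\langle\ell,f\rangle=1,\qquad\langle\ell,f_i\rangle=0,\qquad\langle\ell_i,f\rangle=0,\qquad\langle\ell_i,f_j\rangle=g_{ij}.$$
Hence $\ell_1,\ldots,\ell_n,-\ell$ is a basis. Differentiating the last two relations gives
$$\langle\ell_{ij},f\rangle=-g_{ij},\qquad
\langle\ell_{ij},f_k\rangle=\partial_ig_{jk}-g(\partial_j,\nabla_{\partial_i}\partial_k)=g(\nabla^*_{\partial_i}\partial_j,\partial_k).$$
These are the components of equation (\ref{eq:str}) for $\ell$, with metric $g$ and connection $\nabla^*$.
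\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
(i) The Hessian metric of $F$ on $\R^N\setminus\{0\}$ is the cone $dF^2+F^2g$ over $(\Sigma,g)$. Its completion adds the origin, and $F$ is the distance from that point. Therefore an isometry $\psi$ satisfies $F'\circ\psi=F$, and it carries the gradient lines of $F$ to those of $F'$. That is, $\psi$ is positively homogeneous and restricts to an isometry of $\Sigma$ onto $\{F'=1\}$.

So $\psi_{|\Sigma}$ is an admissible map with metric $g$. By Proposition \ref{pro:glob} its connection is $\nabla$ or $\nabla^*$. By Lemma \ref{le:leg} and homogeneity, $\psi$ is linear in the first case, and it is $\ell$ followed by a linear map in the second.

(ii) On a Finsler manifold, the parallel transport along a piecewise smooth curve $c$ is given by the equations
$$\dot y^i+\sum_jN^i_j(c,y)\,\dot c^j=0,$$
where $N^i_j$ is the canonical non linear connection. The manifold is Berwald if and only if the $N^i_j$ are linear in $y$. It is Landsberg if and only if all parallel transports are isometries for the Hessian metrics of the tangent norms, \cite{Ic}, \cite{Ba}.

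Assume that the manifold is Landsberg and that the norm $F$ at a point $x$ is in $\mathcal N$. Let $c$ be a curve starting at $x$, and let $\psi_t$ be the transport from $x$ to $c(t)$. By the proof of (i), the cubic form $C_t$ of $\psi_{t|\Sigma}$ is $C$ or $-C$. It depends continuously on $t$, and $C_0=C\neq 0$. Hence $C_t=C$, and every $\psi_t$ is linear.

Any point can be joined to $x$. So the transport along an arbitrary curve has the form $\psi_t\circ\psi_{t_0}^{-1}$ for a suitable $c$, and it is linear. Differentiating at $t=t_0$ shows that the $N^i_j$ are linear in $y$ at every point.
\end{proof}

\begin{remark}
The order of the jets is explicit, but the polynomial $\Delta$ comes from generic smoothness and I have no closed formula for it. I do not expect the order $n^2+n+2$ to be optimal.
\end{remark}

\end{document}
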